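\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[]{Two-dimensional isoperimetry and the\\ boundary of combinatorial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steinerberger's boundary $\partial G$ of a graph $G=(V,E)$ satisfies analogues of several inequalities of potential theory, but only in versions where the diameter replaces the volume. Long paths show that the volume versions can fail. We prove that such paths are the only obstruction: every bridgeless graph of bounded degree satisfies
$$|\partial G| \geq |V|^{1/2-o(1)} \qquad \mbox{and} \qquad |\partial G| \geq \diam(G)^{1-o(1)},$$
and both exponents are sharp. We obtain (1) the isoperimetric inequality for all sets of interior vertices, (2) a version for bipartite graphs with a universal constant and no $o(1)$, and (3) the two-dimensional volume forms of the Alexandrov-Bakelman-Pucci, P\'olya and Faber-Krahn inequalities, up to the same $o(1)$. We also show (4) that the power of the maximal degree in Steinerberger's isoperimetric inequality cannot be lowered, which answers a question of his.
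\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
A planar domain of large area has a long boundary. To ask whether the same is true of a connected graph $G=(V,E)$, one needs a notion of boundary that makes no reference to an ambient space. Chartrand-Erwin-Johns-Zhang \cite{ch} gave such a definition in terms of the graph distance $d$. We work with the relaxation introduced by Steinerberger.

\begin{quote}
\textbf{Definition} (\cite{stein})\textbf{.} The boundary $\partial G$ consists of all $v \in V$ for which there is a witness $w \in V$ with
$$ \frac{1}{\deg(v)} \sum_{(v,x) \in E} d(x, w) < d(v,w).$$
All other vertices are called interior.
\end{quote}

In other words, the interior is the set on which all distance functions are subharmonic. One recovers the leaves of a tree and the outer layer of a grid. The interior need not look like either of these: any connected graph becomes the interior of a larger graph once enough leaves are attached to its vertices.

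\subsection{Isoperimetric Inequality}
Throughout the paper, $\Delta$ is an upper bound on the degrees. The main known lower bound on the size of the boundary is the following.

\begin{thm}[Steinerberger \cite{stein}] Every finite, connected graph satisfies
$$ |\partial G| \geq \frac{1}{2\Delta} \frac{|V|}{\diam(G)}.$$
\end{thm}

In addition, a result of M\"uller-P\'or-Sereni \cite{mu} implies that $|\partial G|$ is at least logarithmic in the largest degree. Chiem-Dudarov-Lee-Lee-Liu \cite{wxml} classified the graphs with $|\partial G| \leq 4$, following \cite{has, mu2}. For graphs of bounded degree whose diameter is comparable to $|V|$, none of these results forces $|\partial G|$ to grow with $|V|$.

\subsection{Scaling}
The Euclidean isoperimetric inequality $|\partial \Omega| \gtrsim |\Omega|^{(d-1)/d}$ contains no diameter. It is observed in \cite{stein} that no such inequality can hold for all graphs, since attaching a long path adds many vertices and almost no boundary. Moreover, a graph does not come with a dimension $d$. For the latter reason, the potential theory developed in \cite{stein2} first weakens the classical estimates of P\'olya, Faber-Krahn and Alexandrov-Bakelman-Pucci by replacing $|\Omega|^{1/d}$ with $\diam(\Omega)$, and then looks for discrete counterparts.

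\subsection{The big picture}
We show that the definition of $\partial G$ does supply a dimension, or at least a lower bound for one. Apart from paths of bridges, the interior of a graph of bounded degree is at least two-dimensional, and no behavior strictly between that of a line and that of a plane occurs. We assume neither planarity, nor symmetry, nor any volume growth.

The closest continuous results are Weil's isoperimetric inequality on nonpositively curved surfaces \cite{weil} and Croke's inequality \cite{croke} in higher dimensions. Distance functions are subharmonic in these settings as well. However, the proofs use conformal coordinates or the invariant measure of the geodesic flow, and neither is available on a general graph. Our arguments are self-contained and do not rely on the results of \cite{stein, stein2}.

\section{Results}

\subsection{The isoperimetric inequality}
We start with the continuous model.

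\begin{thm}[Classical] A bounded, connected domain $\Omega \subset \mathbb{R}^2$ with smooth boundary satisfies $2\diam(\Omega) \leq |\partial \Omega|$ and $4\pi |\Omega| \leq |\partial \Omega|^2$.
\end{thm}

The discrete statements contain a correction factor. For $x \geq 3$ and $\Delta \geq 3$ let
$$ \omega(x) = \exp\left( C \sqrt{ \log x \cdot \log (\Delta \log x)} \right),$$
where $C$ is a sufficiently large universal constant. For fixed $\Delta$ we have $\omega(x) = x^{o(1)}$.

\begin{theorem}[Isoperimetric inequality] Let $G=(V,E)$ be a finite, connected graph in which no interior vertex has degree $2$. Then, with $k = \Delta |\partial G|$,
$$ \diam(G) \leq k \cdot \omega(k) \qquad \mbox{and} \qquad |V| \leq k^2 \cdot \omega(k).$$
In particular, $|\partial G| \geq c_{\Delta, \varepsilon} |V|^{1/2 - \varepsilon}$ for every $\varepsilon > 0$.
\end{theorem}

The assumption holds if the minimal degree is at least 3. It also holds if $G$ has no bridge (Proposition 2). Both exponents are optimal: the $s \times s$ grid has $s^2$ vertices, diameter $2s-2$ and $4s-4$ boundary vertices.

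\subsection{Subsets of the interior}
Applications to potential theory require the inequality for all subsets. In this form it holds for every graph, provided that vertices of degree 2 are not counted.

\begin{theorem} Let $G$ be a connected graph, finite or infinite, with degrees at most $\Delta$. Let $A$ be a finite set of interior vertices and suppose that $k$ edges leave $A$. Then
$$ \# \left\{ v \in A: \deg(v) \geq 3 \right\} \leq k^2 \cdot \omega(k).$$
\end{theorem}

If $k<3$, there are no such vertices (Proposition 1). Theorem 2 gives the gap announced in \S 1.4. Let $G$ be an infinite, connected graph of bounded degree with $\partial G = \emptyset$. One possibility is that $G$ contains arbitrarily long paths of vertices of degree 2, and thus arbitrarily large sets with $k=2$. Otherwise, a finite set $A$ with $N$ vertices of degree at least 3 has at most a constant times $N + k$ vertices altogether, and so $k \geq c_{\varepsilon}|A|^{1/2-\varepsilon}$. By standard results \cite[\S 14]{woess}, the return probabilities of the random walk are then $O(t^{-1+\varepsilon})$ for every $\varepsilon>0$.

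For bipartite graphs, both the factor $\omega$ and the dependence on $\Delta$ disappear.

\begin{theorem} Let $G$ be a connected, locally finite, bipartite graph. Let $A$ be a finite set of interior vertices and suppose that $k$ edges leave $A$. Then
$$ \# \left\{ v \in A: \deg(v) \geq 3 \right\} \leq \binom{k}{2}.$$
Moreover, for bipartite graphs Theorem 1 holds with $\omega$ replaced by $1$.
\end{theorem}

A square in $\mathbb{Z}^2$ has $k^2/16$ vertices, so the bound is sharp up to a factor of 8.

\subsection{Potential theory}
In two dimensions, the volume forms of the classical estimates read as follows (see \cite{polya, talenti}).

\begin{thm}[Classical] Let $\Omega \subset \mathbb{R}^2$ be a bounded domain. Smooth functions satisfy
$$\max_{\overline{\Omega}} u \leq \max_{\partial \Omega} u + c\, |\Omega|^{1/2} \| u_{xx} + u_{yy}\|_{L^2(\Omega)},$$
the expected exit time of Brownian motion is at most $c\,|\Omega|$, and the first Dirichlet eigenvalue is at least $1/(c\,|\Omega|)$. Here $c$ is a universal constant.
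\end{thm}

All three have counterparts on graphs. We use the Laplacian
$$(Lf)(v) = \sum_{(v,x) \in E} (f(v) - f(x)).$$

\begin{theorem}[Alexandrov-Bakelman-Pucci, P\'olya, Faber-Krahn] Let $G$ be as in Theorem 1 and suppose that it has $n \geq 1$ interior vertices. Let $W = 1$ if $G$ is bipartite and $W = \omega(\Delta n)$ otherwise.
\begin{enumerate}
\item Every $f:V \rightarrow \mathbb{R}$ satisfies
$$ \max_{V} f \leq \max_{\partial G} f + 12 \Delta W \cdot n^{1/2} \cdot \|Lf\|_{\ell^2(V \setminus \partial G)}.$$
\item From any starting point, the time $T$ that the simple random walk needs to reach $\partial G$ satisfies $\mathbb{E}\, T \leq 12 \Delta^2 W \cdot n$.
\item Every $f \not\equiv 0$ that vanishes on $\partial G$ satisfies
$$ \frac{\sum_{(u,v) \in E} (f(u) - f(v))^2}{\sum_{v \in V} f(v)^2} \geq \frac{1}{12 \Delta W \cdot n}.$$
\end{enumerate}
\end{theorem}

The square grid shows that the power of $n$ is optimal in each statement. In the corresponding estimates of \cite{stein2}, the role of $n$ is played by $\diam(G)^2$. This can be of order $n^2$ or larger, as in a grid of bounded width.

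\subsection{The degree}
It is asked in \cite[\S 2.3]{stein} whether the dependence on $\Delta$ in the inequality of \S 1.2 is sharp. The power of $\Delta$ is, and the extremal behavior at bounded diameter is quasi-polynomial.

\begin{theorem} There are arbitrarily large bipartite graphs of diameter $4$ and minimal degree at least $3$ with
$$ |\partial G| \leq \exp\big( C \sqrt{\log |V|} \big).$$
Conversely, every bipartite graph of diameter $D \geq 1$ has $|\partial G| \geq \exp( c_D \sqrt{\log |V|})$.
\end{theorem}

Since the maximal degree is less than $|V|$, no inequality of the form
$$|\partial G| \geq \frac{c\,|V|}{\Delta^{\alpha} \diam(G)^{\beta}}$$
with $\alpha < 1$ holds for all graphs. The same examples show that the constant $c_{\Delta, \varepsilon}$ in Theorem 1 has to depend on $\Delta$.

\subsection{Two problems}
We do not know whether $\omega$ can be replaced by a constant depending only on $\Delta$ when $G$ is not bipartite. We also do not know whether there are further gaps. The graph on $\mathbb{Z}^{d-1}$ that joins points at $\ell^{\infty}$-distance 1 has empty boundary and degree $3^{d-1} - 1$. Does minimal degree at least $3^{d-1}$ force $|\partial G| \geq c_{\Delta} |V|^{(d-1)/d}$? Theorem 1 is the case $d=2$, up to the factor $\omega$.

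\section{Some preparatory statements}
We write $d_w = d(w, \cdot)$, so that $v$ is interior if and only if $(L d_w)(v) \leq 0$ for all $w$. A geodesic is a shortest path in $G$. The constants implied by $\lesssim$ are universal.

From now on, $A$ is a finite set of interior vertices and $G[A]$ is the induced subgraph. We let $b(v)$ be the number of edges from $v \in A$ to $V \setminus A$ and $k = \sum_{v \in A} b(v)$. The Laplacian of $G[A]$ is denoted by $L_A$. Distances are always measured in $G$.

\begin{proposition} Let $w \in V$ and $B \subseteq A$. Among the edges leaving $B$, those along which $d_w$ increases are at least as numerous as those along which it decreases. Moreover,
$$ \sum_{v \in A} |(L d_w)(v)| \leq k, \qquad \sum_{v \in A} |(L_A d_w)(v)| \leq 2k, \qquad \max_{v \in A} \deg(v) \leq k.$$
\end{proposition}
\begin{proof} The edges inside $B$ cancel in the sum of $L d_w$ over $B$, so
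$$ \sum_{v \in B} |(L d_w)(v)| = -\sum_{v \in B} (L d_w)(v) = \sum_{\substack{(v,x) \in E\\ v \in B,\, x \notin B}} (d_w(x) - d_w(v)).$$
This gives the first claim and, for $B=A$, the first inequality. The second follows from $|L_A d_w - L d_w| \leq b$, and the third from $|(L d_v)(v)| = \deg(v)$.
\end{proof}

Vertices of degree 1 belong to the boundary. Interior vertices of degree 2 are also easy to describe.

\begin{proposition} Both edges at an interior vertex of degree $2$ are bridges.
\end{proposition}
\begin{proof} Let $x,y$ be the neighbors of such a vertex $v$. For any $w \neq v$, one of them is closer to $w$ than $v$ is, so the other one is further away. Hence $d(w,x) - d(w,y) = \pm 2$. This quantity changes by at most 2 when $w$ moves along an edge, so it is constant on the components of $G - v$. It equals $-2$ at $w=x$ and $2$ at $w=y$. Thus $x$ and $y$ lie in different components of $G-v$.
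\end{proof}

We will use a standard path decomposition. Given $g: A \rightarrow \mathbb{Z}$, replace each edge $(v,x)$ of $G[A]$ by $|g(v) - g(x)|$ parallel arcs pointing towards the larger value. The resulting digraph is acyclic, and in-degree minus out-degree equals $L_A g$. At each vertex, match as many incoming arcs as possible with outgoing arcs. This partitions the arcs into directed paths, which we call $g$-\emph{paths}. Exactly $\max\{(L_A g)(v), 0\}$ of them end at $v$.

\begin{proposition} Let $f = d_w$. There is a family of edge-disjoint paths in $G[A]$, called lines, with the following properties.
\begin{enumerate}
\item The function $f$ increases by $1$ at each step of a line, so lines are geodesics.
\item The lines cover $A$ and all edges of $G[A]$ on which $f$ is not constant.
\item At most $b(v)$ lines end at $v$. In particular, there are at most $k$ lines.
\item Each $v \in A$ lies on at most $\deg(v)$ lines.
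\end{enumerate}
\end{proposition}
\begin{proof} Take the $f$-paths and note that $L_A f \leq Lf + b \leq b$. For each $v \in A$ that lies on no $f$-path, add the line consisting of $v$ alone. Being interior, such a vertex has a neighbor with a larger value of $f$. This neighbor lies outside $A$, so $b(v) \geq 1$.
\end{proof}

We call $f(v)$ the \emph{level} of $v$. If a line $Q$ has a vertex at level $y$, we denote it by $Q(y)$.

\section{Proof of Theorem 1 and Theorem 2}

\subsection{The Idea}
By Proposition 3, the set $A$ is covered by $k$ geodesics. It therefore suffices to bound their length.

\begin{proposition} If the degrees of all vertices in $A$ lie between $3$ and $\Delta$, then every geodesic contained in $A$ has length at most $k \cdot \omega(k)$.
\end{proposition}

Imagine walking along a geodesic while keeping track of the edges leaving $A$ that can still be reached without making a detour. In a bipartite graph, one loses at least one such edge at every vertex of degree at least 3. This is the short argument of \S 5, which the reader may want to look at first.

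That argument breaks down because of edges on which a distance function is constant. We show that there are only $O(k^2)$ relevant edges of this kind, so they merely blur the picture on short scales. A geodesic that is much longer than $k$ can then be cut into $K$ pieces, one of which is enclosed by roughly $k/K$ edges. This produces a much shorter geodesic with almost the same ratio of length to boundary. If the ratio is too large, we can repeat this step more often than the length permits.

\subsection{Horizontal edges}
The first lemma uses an interaction functional in the spirit of Bony \cite{bony}. It can be seen as a discrete relative of Serre's compensated integrability, which has been applied to tensors supported on graphs in \cite{serre}.

\begin{lemma} Let $f = d_w$ and $u = d_{w'}$. There are at most $8k^2$ edges of $G[A]$ on which exactly one of the two functions $f$ and $u$ is constant.
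\end{lemma}
\begin{proof} By symmetry, it suffices to show that the number $H$ of edges on which $f$ is constant and $u$ is not satisfies $H \leq 4k^2$. Take the lines of $f$ and set
$$ \phi(v) = \sum_{Q} \sgn\big( u(v) - u(Q(f(v))) \big),$$
where the sum runs over the lines that have a vertex at level $f(v)$. Since $|\phi| \leq k$, Proposition 1 gives
\begin{equation} \label{eq:bony}
\sum_{(v,x) \in E(G[A])} (\phi(v) - \phi(x))(u(v) - u(x)) = \sum_{v \in A} \phi(v) (L_A u)(v) \leq 2k^2.
\end{equation}
On a fixed level, $\phi$ is a strictly increasing, integer-valued function of $u$, because every vertex lies on a line. The edges on which $f$ is constant thus contribute at least $H$ to the left-hand side.

Every other edge belongs to exactly one line. For lines $Q,Q'$ that both have a vertex at level $y$, put $\delta(y) = u(Q(y)) - u(Q'(y))$ and $s_{Q,Q'}(y) = \sgn \delta(y)$. Put $s_{Q,Q'}(y) = 0$ otherwise. The edge of $Q$ from level $y$ to level $y+1$ contributes
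$$ \sum_{Q'} \big( s_{Q,Q'}(y+1) - s_{Q,Q'}(y) \big) \big( u(Q(y+1)) - u(Q(y)) \big).$$
If $Q'$ also passes from level $y$ to level $y+1$, then the terms belonging to $(Q,Q')$ and $(Q',Q)$ add up to
$$ \big( \sgn \delta(y+1) - \sgn \delta(y) \big) \big( \delta(y+1) - \delta(y) \big) \geq 0.$$
Any other nonzero term comes from a line $Q'$ that meets exactly one of the two levels. For given $Q$ and $Q'$, this happens for at most two values of $y$, and each such term is at least $-1$. Hence the left-hand side of \eqref{eq:bony} is at least $H - 2k^2$.
\end{proof}

\subsection{Cones}
In \S 4.3--\S 4.5 we assume that all degrees in $A$ lie between 3 and $\Delta$, and that $\gamma_0, \dots, \gamma_{\ell}$ is a geodesic contained in $A$. We fix integers $K \geq 2$ and $h$ with
\begin{equation} \label{eq:scales}
h \geq Kk \qquad \mbox{and} \qquad \ell \geq 5Kh.
\end{equation}
Levels and lines refer to $f = d(\gamma_0, \cdot)$. For $0 \leq t \leq \ell$ define
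$$ u_t = d(\gamma_t, \cdot), \qquad a_t = u_t - (f - t), \qquad p_t = u_t + (f - t).$$
By the triangle inequality, $a_t$ and $p_t$ are nonnegative, $a_t(v)$ is nondecreasing in $t$ and $p_t(v)$ is nonincreasing in $t$. The \emph{future} and the \emph{past} of $\gamma_t$ are
$$ F_t = \{ v \in V: a_t(v) = 0\} \qquad \mbox{and} \qquad P_t = \{v \in V: p_t(v) = 0\}.$$
We will use the following facts without comment.
\begin{itemize}
\item If $s \leq t$, then $F_t \subseteq F_s$ and $P_s \subseteq P_t$.
\item We have $f \geq t$ on $F_t$ and $f \leq t$ on $P_t$.
\item If a vertex of a line lies in $F_t$, so do all later ones. If it lies in $P_t$, so do all earlier ones.
\end{itemize}
For $s < t$, we consider two sets of edges that leave $F_s \cap P_t$ far from the relevant tip:
\begin{align*}
E^+(s,t) &= \left\{ (z,z') \in E(G[A]): z \in F_s \cap P_t,~ f(z) \geq s+h,~ z' \notin F_s \right\},\\
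E^-(s,t) &= \left\{ (z,z') \in E(G[A]): z \in F_s \cap P_t,~ f(z) \leq t-h,~ z' \notin P_t \right\}.
\end{align*}
Both sets increase with $t$ in the case of $E^+$, and as $s$ decreases in the case of $E^-$. The next lemma says that their sizes are controlled by an additive function of the time interval.

\begin{lemma} There is a measure $\mu$ on $\{0, \dots, \ell\}$ of total mass at most $6k$ such that for all $0 \leq s<t \leq \ell$
$$ |E^+(s,t)| + |E^-(s,t)| \leq \mu((s,t]) + \frac{16k^2}{h}.$$
\end{lemma}
\begin{proof} For $v \in A$ let $\sigma(v) = |(Lf)(v)| + 2b(v)$, so that $\sum_v \sigma(v) \leq 3k$. Since $a_s$ and $p_t$ change by at most 2 along an edge, we have $L_A a_s \leq \sigma$ and $L_A p_t \leq \sigma$. Let
$$ \alpha(v) = \min\{r: p_r(v) \leq h\} \qquad \mbox{and} \qquad \beta(v) = \min\{r: a_r(v) > h\}.$$
For each $v \in A$, the measure $\mu$ places mass $\sigma(v)$ at $\alpha(v)$ and mass $\sigma(v)$ at $\beta(v)$, whenever these times exist.

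Consider the $a_s$-paths. At most $\sigma(v)$ of them end at $v$. Each edge $(z,z')$ in $E^+(s,t)$ carries an arc that starts at a zero of $a_s$ and is therefore the first arc of its path. Different edges thus start different paths. In a step of an $a_s$-path, the pair $(u_s,f)$ changes by
$$ (1,-1), \qquad (1,0) \qquad \mbox{or} \qquad (0,-1).$$
Call the last two types of step irregular. They use the edges counted in Lemma 1, each of which carries a single arc. Hence at most $8k^2/h$ paths have $h$ or more irregular steps.

Take any other path starting with an edge $(z,z') \in E^+(s,t)$, and let $v$ be its endpoint. At the start we have $p_s(z) = 2(f(z) - s) \geq 2h$ and $p_t(z) = 0$. A regular step leaves $p_s$ unchanged and does not increase $p_t$. An irregular step changes $p_s$ by 1 and increases $p_t$ by at most 1. Therefore $p_s(v) > h > p_t(v)$, which means that $\alpha(v) \in (s,t]$. We conclude that
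$$ |E^+(s,t)| \leq \sum_{v:\, \alpha(v) \in (s,t]} \sigma(v) + \frac{8k^2}{h}.$$

For $E^-(s,t)$ we use the $p_t$-paths, along which $(u_t,f)$ changes by $(1,1)$ or, in an irregular step, by $(1,0)$ or $(0,1)$. At the start, $a_t(z) = 2(t - f(z)) \geq 2h$ and $a_s(z) = 0$. A path with fewer than $h$ irregular steps ends at a vertex $v$ with $a_t(v) > h > a_s(v)$, so that $\beta(v) \in (s,t]$. This gives the same bound with $\beta$ in place of $\alpha$.
\end{proof}

\subsection{Blocks}
Let $s_i = 5hi$ for $0 \leq i \leq K$. For $0 \leq i < K$, define the block
$$ D_i = A \cap F_{s_i} \cap P_{s_{i+1}}.$$
It contains $\gamma_{s_i}, \dots, \gamma_{s_{i+1}}$, and its levels lie in $[s_i, s_{i+1}]$. An edge of $G$ is \emph{lateral} for $D_i$ if it joins a vertex of $D_i$ with level in $[s_i + h, s_{i+1} - h]$ to a vertex outside $D_i$. Let $e_i$ be the number of lateral edges. Each of them either leaves $A$ or belongs to $E^{\pm}(s_i, s_{i+1})$. By Lemma 2 and \eqref{eq:scales},
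\begin{equation} \label{eq:lateral}
\sum_{i} e_i \leq k + 6k + \frac{16Kk^2}{h} \leq 23k.
\end{equation}

It remains to control the width of the blocks. Among the levels in $[s_i + 2h, s_i + 3h]$, let $m_i$ be one that contains the most vertices of $D_i$, and let $n_i \geq 1$ be the number of these vertices. A line $Q$ is \emph{loose} at $i$ if
$$ Q(m_i + h) \in D_i \setminus F_{m_i} \qquad \mbox{or} \qquad Q(m_i - h) \in D_i \setminus P_{m_i}.$$
We say that it is loose at the top in the first case and at the bottom in the second. Let $N_i$ be the number of lines that are loose at $i$.

\begin{lemma} We have $\sum_i N_i \lesssim k \log K$.
\end{lemma}
\begin{proof} A \emph{gap} is a triple $(Q,i,i')$ with $i < i'$ such that the line $Q$ meets $D_i$ and $D_{i'}$ but no block in between. It is \emph{costly} if $Q$ is loose at the top at $i$ or loose at the bottom at $i'$. A line meets every block at which it is loose. Treating the first and last block met by each line separately, we see that $\sum_i N_i$ is at most $2k$ plus twice the number of costly gaps.

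Let $(Q,i,i')$ be a gap. We find edges of $Q$ in the sets $E^{\pm}$ as follows.
\begin{enumerate}
\item Let $i < j < i'$. The vertex $Q(m_j)$ exists and is not in $D_j$. If $Q(m_j) \notin F_{s_j}$, then $Q$ enters $F_{s_j}$ above level $m_j$ and no later than it reaches $D_{i'}$. The edge by which it enters belongs to $E^+(s_j, s_{i'+1})$. If $Q(m_j) \notin P_{s_{j+1}}$, then $Q$ leaves $P_{s_{j+1}}$ from a level below $m_j$ and no earlier than it visits $D_i$. The edge by which it leaves belongs to $E^-(s_i, s_{j+1})$.
\item If $Q$ is loose at the top at $i$, then it enters $F_{m_i}$ above level $m_i + h$ and no later than it reaches $D_{i'}$. This gives an edge in $E^+(m_i, s_{i'+1})$.
\item If $Q$ is loose at the bottom at $i'$, we get an edge in $E^-(s_i, m_{i'})$ in the same way.
\end{enumerate}
Let $R \geq 2$ be a power of 2. Put $s_j = 0$ for $j<0$ and $s_j = s_K$ for $j > K$, and define
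$$ \mathcal{E}_j = E^+(s_j, s_{j+R}) \cup E^+(m_j, s_{j+R}) \cup E^-(s_{j-R}, s_{j+1}) \cup E^-(s_{j-R}, m_j)$$
for $0 \leq j < K$. All four time intervals are contained in $(s_{j-R}, s_{j+R}]$, and any given time lies in this interval for at most $2R$ values of $j$. Lemma 2 and \eqref{eq:scales} give
$$ \sum_{j} |\mathcal{E}_j| \leq 4\left( 2R \cdot 6k + \frac{16Kk^2}{h} \right) \lesssim Rk.$$
By (1)--(3), a costly gap with $R/2 \leq i'-i < R$ yields an edge of $Q$ in $\mathcal{E}_j$ for at least $R/2$ values of $j \in [i,i']$. The lines are edge-disjoint, and each $j$ lies in at most two of the intervals $[i,i']$ belonging to one line. So there are $\lesssim k$ such gaps. It remains to sum over the $\lesssim \log K$ possible values of $R$.
\end{proof}

The next lemma shows that a wide block has many lateral edges or many loose lines. The reason is that geodesics starting at $\gamma_{m_i}$ and passing through other vertices of the same level have to leave the block somewhere.

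\begin{lemma} We have $n_i \lesssim \Delta \log h \cdot (e_i + N_i)$.
\end{lemma}
\begin{proof} Write $D = D_i$, $m = m_i$ and $u = u_m$, and let
$$ Z = \left\{ z \in D: |f(z) - m| \leq h \mbox{ and } u(z) > |f(z) - m| \right\}.$$
The second condition says that $z \notin F_m \cup P_m$. It is preserved along every edge on which $u$ increases. If such an edge leaves $Z$, then either it leaves $D$ and is lateral, or it stays in $D$ and passes from level $m \pm h$ to level $m \pm (h+1)$. In the latter case it belongs to a loose line, and each line contains at most two such edges. Hence at most
$$ \Phi = e_i + 2N_i$$
edges leave $Z$ with $u$ increasing.

Apply Proposition 1 to $B = Z \cap \{u \geq r\}$, where $r \geq 1$. An edge that leaves $B$ with $u$ increasing also leaves $Z$. From every vertex of $Z \cap \{u = r\}$, there is an edge that leaves $B$ with $u$ decreasing. Therefore
\begin{equation} \label{eq:sphere}
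|Z \cap \{u = r\}| \leq \Phi \qquad \mbox{for all } r \geq 1.
\end{equation}

The $n_i - 1$ vertices $z \neq \gamma_m$ of $D$ at level $m$ are at distance $m - s_i \leq 3h$ from $\gamma_{s_i}$, as is $\gamma_m$. So they satisfy $1 \leq u(z) \leq 6h$. For a power of two $1 \leq \rho \leq 6h$, let $S_{\rho}$ be the set of those with $\rho \leq u(z) < 2\rho$. Choose a line through each $z \in S_{\rho}$. These lines are distinct, and we follow each of them upwards for $\lfloor \rho/6 \rfloor \leq h$ steps. A line that leaves $D$ during this time uses a lateral edge. At most $b(v)$ lines end at a vertex $v \in D$ on the way, and the $b(v)$ edges from $v$ to $V \setminus A$ are lateral as well. So at least $|S_{\rho}| - e_i$ lines complete their steps inside $D$.

After $j \leq \rho/6$ steps, such a line is at level $m+j$ and satisfies $j < \rho - j \leq u \leq 3\rho$. It thus contains at least $\rho/6$ vertices of $Z \cap \{u \leq 3\rho\}$. Each vertex lies on at most $\Delta$ lines, and \eqref{eq:sphere} yields
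$$ (|S_{\rho}| - e_i) \frac{\rho}{6\Delta} \leq 3 \rho \Phi.$$
Thus $|S_{\rho}| \leq e_i + 18 \Delta \Phi$. Summing over $\rho$ gives the desired bound for $n_i - 1$, and hence for $n_i$ if $n_i \geq 2$.

If $n_i = 1$, then the only vertices of $D$ with level in $[s_i + 2h, s_i + 3h]$ are those of the geodesic. Since $h \geq 2$, the vertex $\gamma_{s_i + 2h + 1}$ has only two neighbors in $D$. Its degree is at least 3, so $e_i \geq 1$ and the bound holds in this case too.
\end{proof}

\subsection{Localization}
We now combine these estimates.

\begin{lemma} If \eqref{eq:scales} holds, then there is a set $A' \subseteq A$ that contains a geodesic of length $h$ and for which the number $k'$ of edges leaving $A'$ satisfies
$$ k' \lesssim \Delta^2 (\log \ell)^2 \cdot \frac{k}{K}.$$
\end{lemma}
\begin{proof} By \eqref{eq:lateral} and Lemma 3, there is an index $i$ with $e_i + N_i \lesssim (k \log K)/K$. Let $A'$ be the set of vertices of $D_i$ with level in $[s_i + 2h, s_i + 3h]$. It contains the geodesic $\gamma_{s_i + 2h}, \dots, \gamma_{s_i + 3h}$. An edge leaving $A'$ is lateral or starts at the lowest or highest level of $A'$. By the choice of $m_i$ we have $k' \leq e_i + 2 \Delta n_i$, and Lemma 4 implies the result.
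\end{proof}

\subsection{Proof of Proposition 4}
\begin{proof} By Proposition 1, we have $k \geq 3$ and we may assume that $\Delta \leq k$. Let $\ell$ be the length of a geodesic in $A$, and consider the ratio $\theta = \ell/k$. We may assume that $\theta \geq 100$. The integers
$$ K = \big\lfloor \sqrt{\theta/10} \big\rfloor \qquad \mbox{and} \qquad h = \left\lfloor \frac{\ell}{5K} \right\rfloor$$
satisfy \eqref{eq:scales} as well as $\ell/(10K) \leq h \leq \ell/\sqrt{\theta}$. Lemma 5 therefore produces a new set and a new geodesic, with length $\ell'$ and ratio $\theta'$, such that
$$ 1 \leq \ell' \leq \frac{\ell}{\sqrt{\theta}} \qquad \mbox{and} \qquad \theta' \geq \frac{\theta}{M}, \qquad \mbox{where} \quad M = C_0 \Delta^2 (\log \ell)^2$$
and $C_0 \geq 100$ is universal. This step can be repeated with the same $M$ as long as the ratio is at least 100.

Let $j \geq 0$ be the largest integer with $\theta \geq M^{2j}$. We can carry out $j$ steps, and before each of them the ratio is at least $M^j$. Each step divides the length by at least $M^{j/2}$, so $M^{j^2/2} \leq \ell$. It follows that
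\begin{equation} \label{eq:final}
\frac{\ell}{k} < M^{2j+2} \leq M^2 \exp\left( 3 \sqrt{\log \ell \cdot \log M} \right).
\end{equation}
Using $3\sqrt{xy} \leq x/2 + 9y/2$, we first obtain $\ell \leq k^2 M^{13}$. Since $\Delta \leq k$, this implies $\log \ell \lesssim \log k$, and hence $\log M \lesssim \log(\Delta \log k) \lesssim \log k$. Inserting these bounds into \eqref{eq:final} gives $\ell \leq k \cdot \omega(k)$.
\end{proof}

\subsection{Proof of Theorem 2}
\begin{proof} We allow the constant $C$ in $\omega$ to increase finitely many times. If all degrees in $A$ are at least 3, then Propositions 3 and 4 give $|A| \leq k(k \cdot \omega(k) + 1)$, as desired.

In general, let $B_1, \dots, B_r$ be the connected components of the subgraph induced on $\{v \in A: \deg(v) \geq 3\}$. Let $k_i \geq 3$ be the number of edges leaving $B_i$. Contract each $B_i$ to a point in $G[A]$. Every remaining edge has an endpoint of degree 2, so it is a bridge of $G$ by Proposition 2. The result is therefore a forest. If it has $\nu$ vertices and $\tau$ components, then counting the edges of $G$ at each of its vertices gives
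$$ \sum_{i=1}^{r} k_i + 2(\nu - r) = 2(\nu - \tau) + k.$$
Thus $\sum_i (k_i - 2) \leq k - 2$. In particular, $k_i \leq k$ and $\sum_i k_i \leq 3k$. Applying the first case to each $B_i$, we get
$$ \sum_{i=1}^r |B_i| \leq \sum_{i=1}^r k_i^2 \cdot \omega(k_i) \leq 3k^2 \cdot \omega(k). \qedhere$$
\end{proof}

\subsection{Proof of Theorem 1}
\begin{proof} Form a graph $G'$ by attaching $\Delta$ new leaves to each vertex of $\partial G$. Distances within $V$ do not change. We claim that every $v \in V$ is interior in $G'$.

If $v \notin \partial G$, its neighbors have not changed. On $V$, the distance from a new leaf differs by a constant from the distance from its neighbor, so the new witnesses make no difference. If $v \in \partial G$ and $w$ is not one of its leaves, then all $\Delta$ leaves of $v$ are further from $w$ than $v$ is, while at most $\Delta$ neighbors are closer. If $w$ is one of its leaves, then one neighbor is closer and all the others are further away. This proves the claim.

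In $G'$, the vertices of $A = V$ have degrees between 3 and $2\Delta$, and $k = \Delta |\partial G|$ edges leave $A$. Proposition 4 and Theorem 2 now give the two inequalities, after a final increase of $C$.
\end{proof}

\section{Proof of Theorem 3}
\begin{proof} Fix $w \in V$ and let $f = d_w$. In a bipartite graph, every distance function changes by $\pm 1$ along every edge. At an interior vertex, it therefore increases along at least half of the edges. We call an oriented edge or path \emph{ascending} if $f$ increases along it. For $x \in V$, let
$$ S(x) = \left\{ (z,z') \in E: z \in A,~ z' \notin A \mbox{ and } d(x,z') = f(z') - f(x) \right\}.$$
If $(v,x)$ is ascending, then $S(x) \subseteq S(v)$. We claim that
\begin{equation} \label{eq:drop}
v \in A,~ \deg(v) \geq 3 \mbox{ and } (v,x) \mbox{ ascending} \quad \implies \quad S(x) \neq S(v).
\end{equation}

There is a second ascending edge $(v,y)$ at $v$, and $d(x,y) = 2$. Both $f$ and $d_x$ thus increase from $z_0 = v$ to $z_1 = y$. Suppose that both increase from $z_{j-1}$ to $z_j$ and that $z_j \in A$. At least half of the neighbors of $z_j$ have a larger value of $f$, and at least half have a larger value of $d_x$. The neighbor $z_{j-1}$ belongs to neither of these two sets, so they have a common element $z_{j+1}$. Since $A$ is finite, this process arrives at a first vertex $z_j \notin A$. There we have
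$$ d(v,z_j) = j = f(z_j) - f(v) \qquad \mbox{and} \qquad d(x,z_j) = j+1 > f(z_j) - f(x).$$
Hence $(z_{j-1},z_j) \in S(v) \setminus S(x)$, which proves \eqref{eq:drop}.

Consider an ascending path that stays in $A$ until its last edge, which leaves $A$. Along it, $|S|$ is nonincreasing, starts at a value at most $k$ and ends at a value at least 1. By \eqref{eq:drop}, the path contains at most $k-1$ vertices of $A$ of degree at least 3.

At each vertex of $A$, we can match the ascending edges arriving from $A$ with distinct ascending edges that depart. This partitions the ascending edges starting in $A$ into at most $k$ paths of the type just considered. A vertex of $A$ of degree at least 3 lies on at least two of them. There are thus at most $k(k-1)/2$ such vertices.

Finally, let $G$ be as in Theorem 1 and bipartite. The graph $G'$ from \S 4.8 is also bipartite, so $|V| \leq \binom{k}{2}$. A geodesic in $G$ is ascending if $w$ is its first vertex, and it can be continued along ascending edges of $G'$ until it leaves $V$. It therefore has at most $k-1$ vertices.
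\end{proof}

\section{Proof of Theorem 4}
\begin{proof} The passage from an isoperimetric inequality to a maximum principle follows the level set method of De Giorgi and Stampacchia \cite{stamp}. Let $\Omega = V \setminus \partial G$ and $\kappa = W^{-1/2} \leq 1$. All degrees in $\Omega$ are at least 3, and at most $\Delta n$ edges leave any subset of $\Omega$. By Theorems 2 and 3, at least $\kappa \sqrt{|A|}$ edges leave every $A \subseteq \Omega$.

Let $g = \|Lf\|_{\ell^2(\Omega)}$ and $A_t = \{ v \in V: f(v) \geq t\}$. We may assume that $\max_V f > \max_{\partial G} f$. For $\max_{\partial G} f < t \leq \max_V f$, the set $A_t$ is a nonempty subset of $\Omega$, and
$$ \sum_{\substack{(v,x) \in E\\ v \in A_t,\, x \notin A_t}} (f(v) - f(x)) = \sum_{v \in A_t} (Lf)(v) \leq g \sqrt{|A_t|}.$$
There are at least $\kappa \sqrt{|A_t|}$ terms on the left, all of them positive. At least half of them are therefore at most $\delta = 2g/\kappa$. The outer endpoints of the corresponding edges lie in $A_{t-\delta}$, so
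$$ |A_{t - \delta}| \geq |A_t| + \frac{\kappa}{2\Delta} \sqrt{|A_t|} \qquad \mbox{and thus} \qquad \sqrt{|A_{t-\delta}|} \geq \sqrt{|A_t|} + \frac{\kappa}{6\Delta}.$$
Start at $t = \max_V f$ and lower $t$ in steps of size $\delta$. As long as $t > \max_{\partial G} f$, we have $1 \leq \sqrt{|A_t|} \leq \sqrt{n}$. After at most $6 \Delta \sqrt{n}/\kappa$ steps, we must therefore have $t \leq \max_{\partial G} f$. This proves (1).

For (2), let $f(v)$ be the expectation of $T$ for the walk started at $v$. Then $f = 0$ on $\partial G$ and $(Lf)(v) = \deg(v)$ on $\Omega$. So $g \leq \Delta \sqrt{n}$, and we apply (1).

For (3), let $\lambda$ be the minimum of the quotient. It is attained by a function $f \geq 0$, which satisfies $Lf = \lambda f$ on $\Omega$. Then $g \leq \lambda \sqrt{n} \max_V f$, and (1) gives $1 \leq 12 \Delta W n \lambda$.
\end{proof}

\section{Proof of Theorem 5}

\subsection{The construction}
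\begin{proof} Let $m \geq 2$ and equip $\mathbb{F}_2^{m} \times \mathbb{F}_2^m$ with the symplectic form $x \cdot y' + x' \cdot y$. A Lagrangian is an $m$-dimensional subspace $\Lambda$ on which the form vanishes, so that $\Lambda = \Lambda^{\perp}$. There are at least $2^{m(m+1)/2}$ Lagrangians, since $\{(x,Sx): x \in \mathbb{F}_2^m\}$ is one for every symmetric matrix $S$.

The vertices of $G$ are the Lagrangians, the $4^m - 1$ nonzero vectors and one further vertex $o$. Each Lagrangian is joined to $o$ and to the nonzero vectors it contains. This graph is bipartite. Every nonzero vector $p$ lies in at least three Lagrangians, because $p^{\perp}/\langle p \rangle$ is a symplectic space of dimension at least 2. The minimal degree is thus at least 3. All vertices are within distance 2 of $o$, and two non-orthogonal vectors have no common neighbor, so the diameter is 4.

A Lagrangian $\Lambda$ has degree $2^m$. To show that it is interior, it suffices to check that for every $w \neq \Lambda$ at most $2^{m-1}$ of its neighbors are closer to $w$.
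\begin{itemize}
\item If $w$ is adjacent to $\Lambda$, then only $w$ itself is closer.
\item If $w$ is another Lagrangian, then $d(\Lambda,w) = 2$. The closer neighbors are $o$ and the nonzero vectors of $\Lambda \cap w$.
\item If $w$ is a vector outside $\Lambda$, then $d(\Lambda,w) = 3$. A closer neighbor is either $o$ or a vector that lies in a common Lagrangian with $w$, and hence in $\Lambda \cap w^{\perp}$.
\end{itemize}
In the last two cases, we have a proper subspace of $\Lambda$, which contains at most $2^{m-1} - 1$ nonzero vectors. Therefore $|\partial G| \leq 4^m$, while $|V| \geq 2^{m(m+1)/2}$.
\end{proof}

\subsection{The converse}
We describe each vertex by a small random sample of boundary vertices. Sampling arguments of this type have been used to count clusters in networks \cite{arora, balcan}.

\begin{proof} Let $G$ be bipartite of diameter $D$ and let $q = |\partial G| \geq 2$. Fix $v \in V$, and let $X$ be the first boundary vertex visited by a random walk started at $v$. Let $w \in V$. From an interior vertex, the walk moves away from $w$ with probability at least $1/2$, and it can do so at most $D$ times in a row. With probability at least $2^{-D}$, it therefore moves away from $w$ at every step until it reaches $X$. In that case
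\begin{equation} \label{eq:align}
d(v,w) = d(X,w) - d(X,v).
\end{equation}
In particular, any two distinct vertices have different distances from some boundary vertex.

Let $s = \lceil 2^D \log q \rceil + 1$, so that $q(1 - 2^{-D})^s < 1$. With positive probability, $s$ independent copies $X_1, \dots, X_s$ of $X$ contain a solution of \eqref{eq:align} for every $w \in \partial G$. By the triangle inequality, we then have
$$ d(v,w) = \max_{1 \leq i \leq s} \big( d(X_i,w) - d(X_i,v) \big) \qquad \mbox{for all } w \in \partial G.$$
The $s$ pairs $(X_i, d(X_i,v))$ thus determine all distances from $v$ to the boundary, and these determine $v$. Hence $|V| \leq (q(D+1))^s$, and so $\log |V| \leq C_D (\log q)^2$.
\end{proof}

\end{document}
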